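\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Id}{Id}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\n}{\mathbf{n}}

\title[Multiplicity-freeness over Siegel domains via real forms]{Multiplicity-free representations and coisotropic actions over Siegel domains:\\ a short proof via real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arashi's characterization of multiplicity-freeness for certain two-step nilpotent groups acting on a quasi-symmetric Siegel domain. The main step is to choose a real form separately for each central character, which removes the need to classify invariant reproducing kernels. The argument applies to every Siegel domain of the second kind.
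\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
When a group acts on a K\"ahler manifold, the absence of multiplicities in spaces of holomorphic functions can often be read off from the symplectic geometry of the orbits. This paper concerns an instance in which both properties reduce to linear algebra.

Let $(U,\langle\cdot,\cdot\rangle)$ be a real inner product space and $V$ a complex vector space, both of finite dimension. Let $\Omega\subset U$ be a nonempty open convex cone containing no line. Let $Q:V\times V\to U_{\mathbb C}$ be a Hermitian map, linear in the first variable, with $Q(v,v)\in\overline\Omega\setminus\{0\}$ for $v\ne0$. The Siegel domain
\[
\D=\mathcal S(\Omega,Q):=\{(z,v)\in U_{\mathbb C}\times V\mid \im z-Q(v,v)\in\Omega\}
\]
is preserved by the affine maps
\[
\n(u_0,v_0)(z,v):=(z+u_0+2iQ(v,v_0)+iQ(v_0,v_0),\,v+v_0)\quad(u_0\in U,\ v_0\in V).
\]
Each real subspace $W\subset V$ defines a group $G^W:=\{\n(u,w)\mid u\in U,\ w\in W\}$.

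Extending $\langle\cdot,\cdot\rangle$ complex bilinearly, we put
\[
h_x(v,v'):=\langle x,Q(v,v')\rangle,\qquad \omega_x:=\im h_x\qquad(x\in U).
\]
Fix $e\in U$ such that $h:=h_e$ is positive definite; any point of the open dual cone will do. Define self-adjoint operators $A_x$ on $(V,h)$ and a real subspace $S$ by
\[
h_x(v,v')=h(A_xv,v'),\qquad S:=\{s\in V\mid \omega_e(s,W)=\{0\}\}.
\]
Equivalently, $S$ is the orthogonal complement of $iW$ for $\re h$. In the \emph{quasi-symmetric} case, $\Omega$ is a symmetric cone, $e$ is the unit of the associated Jordan algebra $U$, and $x\mapsto A_x$ is a unital Jordan algebra homomorphism. In the notation of \cite{A24}, $A_x=2R_x$.

For compact groups, multiplicity-freeness was related to coisotropic actions by Huckleberry and Wurzbacher \cite{HW}. Faraut and Thomas \cite{FT} and Kobayashi \cite{K} obtained multiplicity-free theorems for general groups from orbit-preserving antiholomorphic maps. Arashi studied $G^W$ in \cite{A22}, mainly when $W$ is $V$ or a real form of $V$. In \cite[Theorem 1.1]{A24} he treated every $W$ over a quasi-symmetric domain. That result is the quasi-symmetric case of the following theorem.

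\begin{theorem}[see Proposition \ref{prop:linear} and Theorems \ref{th:FT}, \ref{th:mf}, \ref{th:bergman}, \ref{th:coiso}]\label{th:main}
Let $\D$ be any Siegel domain as above and $W\subset V$ any real subspace. Then the four conditions below are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{c:mf} $\ext(\Gamma_{G^W}(\D))/\mathbb R^\times\hookrightarrow\widehat{G^W}$. That is, two irreducible $G^W$-invariant Hilbert subspaces of $\OO(\D)$ carrying equivalent representations are the same space, with proportional inner products.
\item\label{c:l2} The representation of $G^W$ on the Bergman space $L^2_a(\D)$ is multiplicity-free.
\item\label{c:real} $\im h(A_x^ks,s')=0$ for all $x\in U$, all integers $k\ge0$, and all $s,s'\in S$.
\item\label{c:coiso} All $G^W$-orbits in $\D$ are coisotropic for the K\"ahler form of the Bergman metric.
\end{enumerate}
If $\D$ is quasi-symmetric, then \ref{c:real} is equivalent to $\im Q(S,S)=\{0\}$.
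\end{theorem}

The last assertion is immediate. In the quasi-symmetric case $A_x^k=A_{x^k}$, with $x^0=e$, and so
\[
\im h(A_x^ks,s')=\langle x^k,\im Q(s,s')\rangle .
\]
Thus $\im Q(S,S)=\{0\}$ implies \ref{c:real}, and $k=1$ gives the converse. The Jordan structure is used nowhere else.

The proof in \cite{A24} classifies the extremal invariant kernels and identifies the corresponding representations by holomorphic induction. It also uses the Corwin--Greenleaf multiplicity formula, Gindikin's formula for the Bergman kernel, and Dorfmeister's theorem on the pseudo-inverse map. We need none of these. On the other hand, we do not recover the explicit kernels of \cite[Theorem 1.2]{A24}.

Our starting point is \cite[Theorem 1.2]{A22}: if $W$ contains a real form of $V$ on which $Q$ is real, then the action is strongly visible, and hence multiplicity-free. Condition \ref{c:real} does not provide such a real form (Remark \ref{rem:depend}). However, an irreducible representation has a central character $x\in U$, and it suffices to have a real form on which the single form $h_x$ is real. We construct one from the subspace $\sum_kA_x^kS$, whether or not $h_x$ is positive or nondegenerate. The conjugation argument of Faraut and Thomas then gives \ref{c:real} $\Rightarrow$ \ref{c:mf}.

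Some other ingredients also have precedents. The role of the inversion $x\mapsto x^{-1}$, and the identification of $\re h_x$ with a part of the Bergman metric, appear in \cite{A24}. For \ref{c:l2} $\Rightarrow$ \ref{c:real} we use Weyl operators along a symplectic complement, which is the elementary half of Araki's duality \cite{Araki}; see \cite{FR} for related commutativity results on the Fock space. As in \cite{A24}, the implication \ref{c:mf} $\Rightarrow$ \ref{c:l2} is a special case of a general theorem of \cite{FT}.

The paper is arranged as follows. Sect.~\ref{s:prelim} states the two results that we quote, and Sect.~\ref{s:linear} contains the linear algebra. We prove \ref{c:real} $\Rightarrow$ \ref{c:mf} in Sect.~\ref{s:mf}, \ref{c:l2} $\Rightarrow$ \ref{c:real} in Sect.~\ref{s:l2}, and \ref{c:real} $\Leftrightarrow$ \ref{c:coiso} in Sect.~\ref{s:coiso}.

\section{Preliminaries}\label{s:prelim}
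This section fixes the terminology and records the background facts used below.

\subsection{Invariant Hilbert subspaces}
A unitary representation of a group $G$ on $\HH$ is \emph{multiplicity-free} if the algebra $\End_G(\HH)$ of bounded operators commuting with $G$ is commutative.

Let a Lie group $G$ act on a complex domain $D$ by holomorphic automorphisms. It acts on the space $\OO(D)$ of holomorphic functions by $f\mapsto f\circ g^{-1}$. A \emph{$G$-invariant Hilbert subspace} of $\OO(D)$ is the image of a unitary representation under an injective continuous intertwining map, with the transported inner product. The reproducing kernels of these spaces form the cone $\Gamma_G(D)$, whose extremal rays correspond to the irreducible spaces \cite[Proposition 1]{FT}. This explains the notation in \ref{c:mf}.

\begin{theorem}[{\cite[Theorem 2]{FT}}]\label{th:FT}
Suppose that any two irreducible $G$-invariant Hilbert subspaces of $\OO(D)$ carrying equivalent representations are the same space, with proportional inner products. Then every $G$-invariant Hilbert subspace of $\OO(D)$ is multiplicity-free.
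\end{theorem}

The maps $\n(u,v)$ have Jacobian $1$, so $L^2_a(\D)$ is a $G^W$-invariant Hilbert subspace. Hence \ref{c:mf} implies \ref{c:l2}.

\subsection{Siegel domain}
Every Siegel domain is biholomorphic to a bounded domain \cite[Chapter 1]{PS}. Consequently $L_a^2(\D)\neq\{0\}$, and the Bergman metric of $\D$ is defined and positive definite.

Writing $z=u+iy+iQ(v,v)$ identifies $\D$ with $U\times\Omega\times V$ and preserves Lebesgue measure. In these coordinates,
\begin{equation}\label{eq:action}
\n(u_0,v_0)(u,y,v)=(u+u_0-2\im Q(v,v_0),\,y,\,v+v_0).
\end{equation}
In particular, the elements $\n(u,0)$ are central in $G^V$. The $G^W$-orbits are the sets $U\times\{y\}\times(v+W)$, and $G^V$ permutes them.

\section{Coisotropic subspaces and real forms}\label{s:linear}
In this section we put \ref{c:real} into the forms needed later. A \emph{real form} of $V$ is a real subspace $L$ with $V=L\oplus iL$.

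Let $U^\circ:=\{x\in U\mid\det A_x\neq0\}$. This open set contains $e$, and its complement is a null set. For $x\in U^\circ$ the form $\omega_x$ is symplectic, and we write $W^{\perp,\omega_x}$ for the symplectic complement of $W$. Put
\[
C:=\{x\in U^\circ\mid W^{\perp,\omega_x}\subset W\},\qquad r_{s,s'}(x):=\im h(A_x^{-1}s,s')\quad(s,s'\in S).
\]
Since $\omega_x(v,v')=\omega_e(A_xv,v')$ and $A_x$ is self-adjoint, we have
\begin{equation}\label{eq:perp}
W^{\perp,\omega_x}=A_x^{-1}S,\qquad \omega_x(A_x^{-1}s,A_x^{-1}s')=r_{s,s'}(x)\qquad(x\in U^\circ).
\end{equation}
A subspace is coisotropic exactly when its symplectic complement is isotropic. Hence
\begin{equation}\label{eq:C}
C=\{x\in U^\circ\mid r_{s,s'}(x)=0\text{ for all }s,s'\in S\}.
\end{equation}

\begin{proposition}\label{prop:linear}
The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{l:a} $C$ has positive Lebesgue measure;
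\item\label{l:b} condition \ref{c:real} of Theorem \ref{th:main} holds;
\item\label{l:c} for each $x\in U$, there is a real form $L$ of $V$ with $L\subset W$ and $\omega_x(L,L)=\{0\}$;
\item\label{l:d} $C=U^\circ$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{l:a} $\Rightarrow$ \ref{l:b}. By Cramer's rule, $\det(A_x)\,r_{s,s'}(x)$ is a polynomial in $x$. It vanishes on $C$, and therefore identically. As $A_e=\Id$, for any $x\in U$ and all small $t\in\mathbb R$ we get
\[
0=r_{s,s'}(e-tx)=\sum_{k\ge0}t^k\im h(A_x^ks,s').
\]
So every coefficient vanishes.

\ref{l:b} $\Rightarrow$ \ref{l:c}. The real subspace $L_0:=\sum_{k\geq0}A_x^kS$ is $A_x$-stable. The form $h$ is real on $L_0$, because $h(A_x^ks,A_x^ms')=h(A_x^{k+m}s,s')$. The $h$-orthogonal complement of $L_0+iL_0$ is also $A_x$-stable, so it has an orthonormal basis of eigenvectors of $A_x$, with real eigenvalues. Let $L$ be the real span of $L_0$ and this basis.

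Then $L+iL=V$, $A_xL\subset L$, and $h$ is real on $L$. If $l$ and $il$ both lie in $L$, then $h(il,l)=ih(l,l)$ is real, so $l=0$. Thus $L$ is a real form, and $\omega_x(L,L)=\im h(A_xL,L)=\{0\}$. Finally, $S\subset L$ gives $\omega_e(L,S)=\{0\}$, so $L\subset S^{\perp,\omega_e}=W$.

\ref{l:c} $\Rightarrow$ \ref{l:d}. For $x\in U^\circ$, the subspace $L$ is Lagrangian for $\omega_x$. Hence $W^{\perp,\omega_x}\subset L^{\perp,\omega_x}=L\subset W$.

\ref{l:d} $\Rightarrow$ \ref{l:a}. The set $U^\circ$ is open and nonempty.
\end{proof}

The next two remarks are not needed for the proof.

\begin{remark}\label{rem:depend}
In general $L$ must depend on $x$. Let $U$ be the Jordan algebra of Hermitian $2\times2$ matrices, $W=V=\mathbb C^2$, and $A_x=x$. Then $S=\{0\}$, so \ref{c:real} holds. The forms $h_x$ fill a space of dimension $4$, whereas the Hermitian forms that are real on a given real form fill a space of dimension $3$.
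\end{remark}

\begin{remark}
For a general Siegel domain, \ref{c:real} is stronger than $\im Q(S,S)=\{0\}$. Let $V=\mathbb C^3$ with its standard inner product $h$ and basis $\epsilon_1,\epsilon_2,\epsilon_3$. Define a self-adjoint operator $B$ by $B\epsilon_1=\epsilon_3$, $B\epsilon_2=-i\epsilon_3$, $B\epsilon_3=\epsilon_1+i\epsilon_2$. Take
\[
\Omega=\{y\in\mathbb R^2\mid |y_2|<2y_1\},\quad Q(v,v')=(h(v,v'),h(Bv,v')),\quad e=(1,0).
\]
For $W=\mathbb R\epsilon_1+\mathbb R\epsilon_2+\mathbb C\epsilon_3$ we have $S=\mathbb R\epsilon_1+\mathbb R\epsilon_2$ and $\im Q(S,S)=\{0\}$, but $h(B^2\epsilon_1,\epsilon_2)=i$.
\end{remark}

\section{Multiplicity-freeness from the vanishing condition}\label{s:mf}
Here we prove \ref{c:real} $\Rightarrow$ \ref{c:mf}. The first lemma is the argument of \cite[Theorem 3]{FT}, written out for a group of translations.

\begin{lemma}\label{lem:transl}
Let $L$ be a real form of $V$. Let $\HH$ be a Hilbert space of entire functions on $V$ with continuous point evaluations, on which the translations by $L$ act unitarily. Then $\End_L(\HH)$ is commutative.
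\end{lemma}
\begin{proof}
Write $\bar v$ for conjugation with respect to $L$, and define $K_v\in\HH$ by $F(v)=(F,K_v)$. Translation by $l\in L$ sends $K_v$ to $K_{v+l}$.

Let $B\in\End_L(\HH)$. The function $(BK_{v'},K_v)$ is holomorphic in $v$ and antiholomorphic in $v'$. Hence $t\mapsto(BK_{v'+\bar t},K_{v+t})$ is entire on $V$. It is constant on $L$, and therefore on $V$. Comparing $t=0$ with $t=-v-\overline{v'}$ gives
\begin{equation}\label{eq:sym}
(BK_{v'},K_v)=(BK_{-\bar v},K_{-\overline{v'}}).
\end{equation}
The vectors $K_v$ span a dense subspace. So \eqref{eq:sym} with $B=\Id$ shows that $K_v\mapsto K_{-\bar v}$ extends to an antiunitary involution $J$ of $\HH$. For general $B$, \eqref{eq:sym} now says that
\[
(BF,F')=(BJF',JF)=(F,JBJF')\qquad(F,F'\in\HH).
\]
Thus $B^*=JBJ$. For $B_1,B_2\in\End_L(\HH)$ it follows that $(B_1B_2)^*=B_1^*B_2^*=(B_2B_1)^*$.
\end{proof}

\begin{proposition}\label{prop:central}
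Assume \ref{c:real}, and let $x\in U$. Let $\HH$ be a $G^W$-invariant Hilbert subspace of $\OO(\D)$ whose elements satisfy
\begin{equation}\label{eq:central}
f(z+u,v)=e^{i\langle x,u\rangle}f(z,v)\qquad(u\in U).
\end{equation}
Then $\HH$ is multiplicity-free.
\end{proposition}
\begin{proof}
Take $L\subset W$ as in Proposition \ref{prop:linear}\ref{l:c}. The restriction of $h_x$ to $L$ is real and symmetric. Let $b$ be its complex bilinear extension to $V$, so that $h_x(v,l)=b(v,l)$ for $v\in V$ and $l\in L$. Put
\[
E(z,v):=\exp\bigl(i\langle x,z\rangle+b(v,v)\bigr).
\]
For $l\in L$, the map $\n(0,l)$ subtracts $2b(v,l)+b(l,l)$ from $i\langle x,z\rangle$ and adds the same quantity to $b(v,v)$. So $E$ is invariant under $\n(0,l)$.

For $f\in\HH$, the holomorphic function $f/E$ is independent of $\re z$ by \eqref{eq:central}. For each $v\in V$ the set $\{z\mid (z,v)\in\D\}$ is a nonempty connected tube, so $f/E$ is independent of $z$. Thus $f(z,v)=E(z,v)F(v)$ with $F\in\OO(V)$.

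The map $f\mapsto F$ identifies $\HH$ with a Hilbert space of entire functions with continuous point evaluations, on which $\n(0,l)$ acts as translation by $l$. Since $L\subset W$, the algebra $\End_{G^W}(\HH)$ is contained in $\End_L(\HH)$, which is commutative by Lemma \ref{lem:transl}.
\end{proof}

\begin{theorem}\label{th:mf}
Condition \ref{c:real} implies \ref{c:mf}.
\end{theorem}
\begin{proof}
Let $(\pi,\HH)$ be an irreducible unitary representation of $G^W$, and let $\Phi_1,\Phi_2:\HH\to\OO(\D)$ be injective continuous intertwining maps. It suffices to show that they are proportional. By Schur's lemma, there is $x\in U$ with $\pi(\n(u,0))=e^{-i\langle x,u\rangle}\Id$ for all $u\in U$. So all functions in the image of
\[
\Phi:\HH\oplus\HH\to\OO(\D),\qquad\Phi(\xi_1,\xi_2):=\Phi_1\xi_1+\Phi_2\xi_2,
\]
satisfy \eqref{eq:central}. Again by Schur's lemma, $\End_{G^W}(\HH\oplus\HH)$ is the matrix algebra $M_2(\mathbb C)$, which is not commutative. Hence $\Phi$ is not injective, by Proposition \ref{prop:central}.

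The orthogonal projection onto $\ker\Phi$ is therefore a nonzero element of $M_2(\mathbb C)$. If $(c_1,c_2)$ is a nonzero column of this matrix, then $(c_1\xi,c_2\xi)\in\ker\Phi$ for all $\xi\in\HH$. That is, $c_1\Phi_1+c_2\Phi_2=0$.
\end{proof}

\section{The commutant on the Bergman space}\label{s:l2}
In this section we prove \ref{c:l2} $\Rightarrow$ \ref{c:real} by exhibiting operators that commute with $G^W$.

Put $\mathcal K:=L^2(\Omega\times V)$. In the coordinates $(u,y,v)$, the Fourier transform in $u$ with kernel $e^{-i\langle x,u\rangle}$ identifies $L^2(\D)$ with $L^2(U;\mathcal K)$. Let $\mathcal B$ be the closed subspace corresponding to $L^2_a(\D)$. By \eqref{eq:action}, the operator $f\mapsto f\circ\n(u_0,v_0)$ becomes
\begin{equation}\label{eq:fourier}
\varphi(x)\mapsto e^{i\langle x,u_0\rangle}T_x(v_0)\varphi(x),\quad\text{where}\quad T_x(v_0)k(y,v):=e^{-2i\omega_x(v,v_0)}k(y,v+v_0).
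\end{equation}
The operators $T_x(v_0)$ are unitary on $\mathcal K$ and strongly continuous in $(x,v_0)$. They satisfy
\begin{equation}\label{eq:weyl}
T_x(v_1)T_x(v_2)=e^{-4i\omega_x(v_1,v_2)}T_x(v_2)T_x(v_1).
\end{equation}
We now let $v_0$ depend on $x$.

\begin{lemma}\label{lem:weyl}
For any continuous map $a:U^\circ\to V$, the unitary operator $\varphi(x)\mapsto T_x(a(x))\varphi(x)$ of $L^2(U;\mathcal K)$ maps $\mathcal B$ into itself.
\end{lemma}
\begin{proof}
Let $\varphi\in\mathcal B$ and $\psi\in\mathcal B^\perp$, and put $c(x,v_0):=(T_x(v_0)\varphi(x),\psi(x))_{\mathcal K}$. For fixed $v_0$, this is integrable in $x$. Its Fourier transform vanishes, because the operators \eqref{eq:fourier} preserve $\mathcal B$. Hence $c(x,v_0)=0$ for almost every $x$.

Let $v_0$ run through a countable dense subset of $V$, and use the continuity of $c$ in $v_0$. We find that $c(x,\cdot)\equiv0$ for almost every $x$. In particular $\int_U c(x,a(x))\,dx=0$, so the image of $\varphi$ is orthogonal to $\psi$.
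\end{proof}

\begin{theorem}\label{th:bergman}
Condition \ref{c:l2} implies \ref{c:real}.
\end{theorem}
\begin{proof}
For $s\in S$, let $B_s$ be the operator on $\mathcal B$ given by Lemma \ref{lem:weyl} with $a(x)=A_x^{-1}s$. By \eqref{eq:perp}, \eqref{eq:fourier} and \eqref{eq:weyl}, it commutes with $G^W$, and
\[
(B_sB_{s'}\varphi)(x)=e^{-4ir_{s,s'}(x)}(B_{s'}B_s\varphi)(x)\qquad(s,s'\in S).
\]
Fix $\varphi\in\mathcal B\setminus\{0\}$. The set $M:=\{x\in U^\circ\mid\varphi(x)\neq0\}$ has positive measure. By \ref{c:l2}, the operators $B_s$ and $B_{s'}$ commute, so $r_{s,s'}(x)\in\frac\pi2\mathbb Z$ for almost every $x\in M$. Replacing $s$ by $s/m$ for $m=1,2,\dots$ gives $r_{s,s'}=0$ almost everywhere on $M$.

Letting $s,s'$ run through a basis of $S$, we see from \eqref{eq:C} that $C$ contains almost every point of $M$. Proposition \ref{prop:linear} now yields \ref{c:real}.
\end{proof}

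\section{Coisotropic orbits and the Bergman metric}\label{s:coiso}
It remains to prove \ref{c:real} $\Leftrightarrow$ \ref{c:coiso}. We use only the invariance and the positivity of the Bergman metric.

\begin{theorem}\label{th:coiso}
Conditions \ref{c:real} and \ref{c:coiso} are equivalent.
\end{theorem}
\begin{proof}
The group $G^V$ preserves the Bergman metric, permutes the $G^W$-orbits, and moves any point of $\D$ to a point $(z,v)=(iy,0)$ with $y\in\Omega$. So it is enough to test \ref{c:coiso} at these points. There the tangent space of the orbit is $U\oplus W\subset U_{\mathbb C}\oplus V$.

The Bergman kernel $K$ is $G^V$-invariant. Hence there is a smooth real function $\phi$ on $\Omega$ with
\[
\log K((z,v),(z,v))=\phi(\im z-Q(v,v)).
\]
Put $x(y):=-\nabla\phi(y)$, and extend the Hessian $\phi''(y)$ complex bilinearly. By the chain rule, the Levi form of $\log K$ at $(iy,0)$ is
\[
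H((\zeta,\gamma),(\zeta',\gamma'))=\tfrac14\phi''(y)(\zeta,\overline{\zeta'})+h_{x(y)}(\gamma,\gamma')\qquad(\zeta,\zeta'\in U_{\mathbb C},\ \gamma,\gamma'\in V).
\]
Since $H$ is positive definite, so are $\phi''(y)$ and $h_{x(y)}$. The first fact makes $y\mapsto x(y)$ a local diffeomorphism, and the second gives $x(y)\in U^\circ$. Thus $X:=\{x(y)\mid y\in\Omega\}$ is a nonempty open subset of $U^\circ$.

The K\"ahler form is a nonzero constant multiple of $\im H$. For $(u,w)\in U\oplus W$ we have
\[
\im H((\zeta,\gamma),(u,w))=\tfrac14\phi''(y)(\im\zeta,u)+\omega_{x(y)}(\gamma,w).
\]
So the symplectic complement of $U\oplus W$ is $U\oplus W^{\perp,\omega_{x(y)}}$, and the orbit is coisotropic at $(iy,0)$ if and only if $x(y)\in C$. Therefore \ref{c:coiso} is equivalent to $X\subset C$. This inclusion follows from \ref{l:d} and implies \ref{l:a} in Proposition \ref{prop:linear}, so it is equivalent to \ref{c:real}.
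\end{proof}

Theorems \ref{th:FT}, \ref{th:bergman} and \ref{th:mf} give \ref{c:mf} $\Rightarrow$ \ref{c:l2} $\Rightarrow$ \ref{c:real} $\Rightarrow$ \ref{c:mf}. Together with Theorem \ref{th:coiso}, this proves Theorem \ref{th:main}.

\end{document}
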